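\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Pfaffians, the Hodge--Riemann relations and\\ the signs of Galois de Rham discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION.}

Serre duality puts symmetric bilinear forms on the cohomology of the sheaves of
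differentials of an arithmetic variety. For arithmetic surfaces, Bloch [Bl]
related the de Rham discriminant to the conductor. When a finite group $G$
acts, the discriminant has a distinguished square root at each symplectic
character of $G$, its Pfaffian. Chinburg, Pappas and Taylor [CPT] expressed the
sign of this Pfaffian in terms of an archimedean $\varepsilon$-constant. This
article gives a short proof of their theorem.

The classical case, due to Fr\"ohlich [F], is that of a tame Galois number
field $N$, and it suggests the argument. The trace form on $N\otimes\R$ becomes
positive definite when one variable is twisted by complex conjugation. Its
negative part is therefore the $(-1)$-eigenspace of complex conjugation, and
this is the space from which the archimedean constant is computed. In higher
even dimension the twisted form on the middle Hodge group need not be definite,
but the Hodge--Riemann relations give its negative part. Modulo 2, that part
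cancels what is contributed by the cohomology outside the middle degree.

The proof in [CPT] has two stages. In the first, the sign of the Pfaffian is
converted into an equivariant signature, by lifting the pairings from
cohomology to a perfect complex as in [CPT1] and evaluating Pfaffians of
matrices. In the second, the forms on Hodge, de Rham and Betti cohomology are
compared, and characters of degree zero are treated by the Lefschetz fixed
point theorem and the $G$-signature theorem of [AS]. We keep the division into
two stages. In the first we need no lifting, because the determinant lines in
question contain canonical positive rays which are compatible with exact
sequences. In the second we work directly on Hodge cohomology, modulo twice the
real representation ring, and treat all characters together. The inputs are
Serre duality and textbook Hodge theory. No index theorem or fixed point
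theorem is used, and from [CPT] we take only definitions.

Several of the ideas have earlier sources. The diagonalisation in Lemma 2 is
the one used for free modules in Proposition 28 of [CPT], and our Proposition 5
is the sign assertion of Theorem 30 there. The count in Lemma 8 is the usual
proof of the Hodge index theorem. Kharlamov combined that count with complex
conjugation in his work on real varieties; see Appendix B of [Fi]. For trivial
$G$, Proposition 9 amounts to the real case of T.~Saito's formula for the de
Rham discriminant ([Sa1], Theorem 2), and Saito uses Hodge structures to prove
a degree two analogue in [Sa2]. Proposition 10 is a case of Hirzebruch's
congruence modulo 4 between the signature and the Euler characteristic of an
almost complex manifold (see [A]). Our references to [CPT], and our comparisons,
concern the preprint of 2004. We have seen only the abstract of the later
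version [CPT3], which also treats non-archimedean fields.

We now fix notation. Let $\X$ be a flat projective $\Z$-scheme of constant
fibral dimension $d$, with an action of $G$. Put $\Y=\X/G$, and write $X$ and
$Y$ for the generic fibres. The hypotheses are those of [CPT]:\smallskip

(T1) the inertia group of each point of $\X$ has order prime to the residue
characteristic, and $G$ acts freely on $X$;

(T2) $\X$ and $\Y$ are regular, and their special fibres are normal crossings
divisors whose multiplicities are prime to the residue characteristic.\smallskip

\noindent Let $L\wedge^\bullet\Omega^1_{\X/\Z}$ be the sum of the shifted
derived exterior powers $L\wedge^p\Omega^1_{\X/\Z}[-p]$, $0\le p\le d$. By
tameness, $R\Gamma(\X,L\wedge^\bullet\Omega^1_{\X/\Z})[d]$ is represented by a
bounded complex $P^\bullet$ of finitely generated projective $\Z[G]$-modules
[CEPT1]. Together with the duality pairings $\sigma$, this complex defines a
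hermitian Euler characteristic. Its signature component is a homomorphism
\[
\chi_2:R_G^{\rm s}\longrightarrow\{\pm1\}
\]
on the group of virtual symplectic characters. We recall the definitions of
$\chi_2$, of $\sigma$ and of the archimedean constant
$\varepsilon_\infty(\Y,\theta)$ in Sect.~3, 4.1 and 4.2 respectively.

Let $b_t$ be the Betti numbers of $Y(\C)$ and $\chi(Y)$ its Euler
characteristic. For even $d$, let $b_d^+$ and $b_d^-$ be the positive and
negative indices of the cup product on $\Hh^d(Y(\C),\R)$, and put
$\chi^\pm(Y)=\sum_{t<d}(-1)^tb_t+b_d^\pm$. Set
\[
\delta(Y)=\begin{cases}
\chi(Y)/2&\text{if $d$ is odd,}\\
\chi^+(Y)&\text{if $d\equiv2 \bmod 4$,}\\
\chi^-(Y)&\text{if $d\equiv0 \bmod 4$.}
\end{cases}
\]

\begin{theorem}
{\rm([CPT], Theorem 1.)} For every $\theta\in R_G^{\rm s}$,
\[
\chi_2(\theta)=(-1)^{\delta(Y)\theta(1)/2}\,\varepsilon_\infty(\Y,\theta).
\]
\end{theorem}

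The proof also shows that $\delta(Y)$ is even whenever $d$ is even, so that in
this case $\chi_2(\theta)=\varepsilon_\infty(\Y,\theta)$.

Sect.~2 contains the linear algebra, and in Sect.~3 we apply it to perfect
complexes. The geometry is in Sect.~4, which ends with the proof of Theorem~1.
The Appendix, which is not needed for the proof, explains how the statement
depends on the sign of the trace map.

\section{PFAFFIANS.}

In this section a \emph{module} is a finite dimensional real representation of
$G$, and a \emph{form} on a module is a non-degenerate $G$-invariant symmetric
real bilinear form. Every module has a positive definite form, and so is
isomorphic to its dual. The Grothendieck group $RO(G)$ of modules is free
abelian. For elements of $RO(G)$, the symbol $\equiv$ will always mean
congruence modulo $2RO(G)$.

\subsection{THE NEGATIVE PART OF A FORM.}

Let $\sigma$ and $\tau$ be forms on $M$, with $\tau$ positive definite. Write
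$\sigma(x,y)=\tau(Ax,y)$. The operator $A$ is self-adjoint for $\tau$ and
commutes with $G$. Its eigenspaces therefore give a decomposition into
submodules, orthogonal for both forms:
\begin{equation}\label{diag}
M=\bigoplus_{\lambda\in\R^\times}M_\lambda,\qquad
\sigma=\lambda\tau\ \text{ on }M_\lambda .
\end{equation}
In particular $M=M^+\oplus M^-$, where $\sigma$ is positive definite on the
submodule $M^+$ and negative definite on the submodule $M^-$. Given a second
such decomposition, $M_1^-$ injects into $M/M^+\cong M^-$, and conversely.
Hence the class
\[
n(\sigma)=[M^-]\in RO(G)
\]
depends only on $\sigma$. It is additive in orthogonal sums, and
\begin{equation}\label{neg}
n(\sigma)+n(-\sigma)=[M].
\end{equation}
Suppose that $\sigma$ is \emph{hyperbolic}, that is, $M=I\oplus I'$ for totally
isotropic submodules $I$ and $I'$. Then $1\oplus(-1)$ carries $\sigma$ to
$-\sigma$, and $I'\cong I^*\cong I$. So (\ref{neg}) gives
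\begin{equation}\label{hyp}
2n(\sigma)=[M],\qquad n(\sigma)=[I].
\end{equation}

\subsection{POSITIVE ELEMENTS.}

A \emph{hyperbolic basis} for a non-degenerate alternating form is a basis
$w_1,\dots,w_{2k}$ in which each pair $(w_{2j-1},w_{2j})$ has product 1 and
distinct pairs are orthogonal. The \emph{Pfaffian} of the alternating form is
the linear functional on the top exterior power which takes the value 1 on
$w_1\wedge\dots\wedge w_{2k}$. It does not depend on the basis, since
symplectic matrices have determinant 1. It is multiplicative in orthogonal
sums, and scaling the alternating form by $\lambda$ scales it by $\lambda^k$.

Fix a complex representation $W$ of $G$ with character $\theta$ and with a
non-degenerate invariant alternating form $\kappa$. For a module $M$ put
$M_W=(M\otimes_\R W)^G$. If $\sigma$ is a form on $M$, then
$\sigma\otimes\kappa$ is alternating. Its restriction to $M_W$ is
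non-degenerate, because the averaging projector onto $M_W$ is self-adjoint. We
write
\[
\Pf_\sigma:\det M_W\longrightarrow\C
\]
for the Pfaffian of this restriction. It follows that $\dim M_W$ is even for
every $M$. Thus determinant lines of such spaces can be reordered without
signs, and there is a homomorphism
\[
s_\theta:RO(G)\longrightarrow\{\pm1\},\qquad
s_\theta([M])=(-1)^{(\dim M_W)/2}.
\]
It is trivial on $2RO(G)$, and $s_{\theta+\theta'}=s_\theta s_{\theta'}$. Since
$\R[G]_W\cong W$, it takes the value $(-1)^{\theta(1)/2}$ on the regular
representation.

\begin{lemma}\label{ray}
Let $\sigma$ and $\tau$ be forms on $M$, with $\tau$ positive definite. Then
$\Pf_\sigma$ is a positive real multiple of $s_\theta(n(\sigma))\,\Pf_\tau$.
\end{lemma}

\begin{pf}
By (\ref{diag}),
$\Pf_\sigma=\prod_\lambda\lambda^{(\dim (M_\lambda)_W)/2}\cdot\Pf_\tau$.
\end{pf}

\begin{definition}
An element $x\in\det M_W$ is {\rm positive} if $\Pf_\tau(x)$ is a positive real
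number for a positive definite form $\tau$ on $M$.
\end{definition}

By Lemma \ref{ray} the choice of $\tau$ does not matter, and the positive
elements form a single ray. Isomorphisms of modules therefore preserve
positivity. If $x\in\det M_W$ and $x'\in\det M'_W$ are positive, then so is
$x\wedge x'\in\det(M\oplus M')_W$, as one sees by using an orthogonal sum of
positive definite forms.

\subsection{COMPLEXES.}

Let $C^\bullet$ be a bounded complex of modules, with differential $\partial$
and cohomology $\Hh^\bullet$. Let $\sigma=(\sigma^\ev,\sigma^\od)$ be a pair of
forms on the sums $\Hh^\ev$ and $\Hh^\od$ of its even and odd cohomology
groups. Put
\[
n(\sigma)=n(\sigma^\ev)-n(\sigma^\od),\qquad
\Pf_\sigma=\Pf_{\sigma^\ev}\otimes\Pf_{\sigma^\od}^{-1}.
\]
The canonical isomorphism of [KM],
\[
\xi:\bigotimes_t(\det C^t_W)^{(-1)^t}\longrightarrow
\bigotimes_t(\det \Hh^t_W)^{(-1)^t}
=\det\Hh^\ev_W\otimes(\det\Hh^\od_W)^{-1},
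\]
can be computed as follows. Choose splittings of modules
$C^t=B^t\oplus\Hh^t\oplus U^t$, where $B^t$ is the module of coboundaries and
$B^t\oplus\Hh^t$ is the module of cocycles, so that
$\partial:U^t\cong B^{t+1}$. For non-zero $y_t\in\det U^t_W$ and
$z_t\in\det\Hh^t_W$, with $y_t=z_t=1$ for large $|t|$,
\begin{equation}\label{xi}
\xi\Bigl(\bigotimes_t(\partial y_{t-1}\wedge z_t\wedge y_t)^{(-1)^t}\Bigr)
=\bigotimes_tz_t^{(-1)^t}.
\end{equation}

\begin{proposition}\label{complex}
If each $x_t\in\det C^t_W$ is positive, then
$\Pf_\sigma(\xi(\otimes_tx_t^{(-1)^t}))$ is a non-zero real number with sign
$s_\theta(n(\sigma))$.
\end{proposition}

\begin{pf}
Take the $y_t$ and $z_t$ to be positive. Then
$\partial y_{t-1}\wedge z_t\wedge y_t$ is positive, so it is a positive real
multiple of $x_t$. The wedge products of the $z_t$ over even $t$ and over odd
$t$ are also positive. Now apply (\ref{xi}), and Lemma \ref{ray} for
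$\sigma^\ev$ and $\sigma^\od$.
\end{pf}

\section{SIGNATURE CLASSES.}

Let $P^\bullet$ be a bounded complex of finitely generated projective
$\Z[G]$-modules, with forms $\sigma=(\sigma^\ev,\sigma^\od)$ on the cohomology
of $P^\bullet_\R$. By Swan's theorem [Sw], each $P^t_\Q$ is free over $\Q[G]$.
Choose a basis $\{a^t_j\}_j$ of it and a hyperbolic basis $\{w_l\}$ of
$(W,\kappa)$, and put
\[
b^t_{jl}=\sum_{g\in G}ga^t_j\otimes gw_l,\qquad
x_t=\bigwedge_{j,l}b^t_{jl}\in\det(P^t_\R)_W,
\]
the wedge product being in lexicographic order.

The hermitian class group of [CPT, Definition 11] is a quotient of
\[
\Hom_{{\rm Gal}(\overline\Q/\Q)}(R_G^{\rm s},J_f)\times
\Hom(R_G^{\rm s},\R^\times),
\]
where $J_f$ is the group of finite ideles of $\overline\Q$. Every element of
the subgroup divided out has a positive second coordinate. Taking the sign of
the second coordinate thus projects the class group onto
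$\Hom(R_G^{\rm s},\pm1)$, and this projection is the signature component. The
hermitian Euler characteristic of $(P^\bullet,\sigma)$ is represented by a pair
whose second coordinate sends $\theta$ to
$\Pf_\sigma(\xi(\otimes_tx_t^{(-1)^t}))$ [CPT, Definition 16]. Here $\theta$
runs through a basis of $R_G^{\rm s}$ consisting of characters of symplectic
representations. So the signature component is defined by
\[
\chi_2(\theta)={\rm sign}\ \Pf_\sigma\bigl(\xi(\otimes_tx_t^{(-1)^t})\bigr).
\]

\begin{proposition}\label{sign}
We have $\chi_2(\theta)=s_\theta(n(\sigma))$. In particular $\chi_2$ is
independent of all the choices above.
\end{proposition}

\begin{pf}
Let $\tau$ be the positive definite form on $P^t_\R$ for which the $ga^t_j$ are
orthogonal, with $\tau(ga_j^t,ga_j^t)=|G|^{-1}$. Then
\[
(\tau\otimes\kappa)(b^t_{jl},b^t_{j'l'})=\delta_{jj'}\,\kappa(w_l,w_{l'}).
\]
The number of the $b^t_{jl}$ is $\dim(P^t_\R)_W$, so they form a hyperbolic
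basis. Hence $x_t$ is positive, and Proposition \ref{complex} applies.
\end{pf}

\section{DE RHAM DISCRIMINANTS.}

We return to the complex $P^\bullet$ of the Introduction. Both $X$ and $Y$ are
smooth and projective of pure dimension $d$. We write $\int$ for integration
over $X(\C)$.

\subsection{Hodge cohomology and its pairings.}

Put $V^{p,q}=\Hh^q(X,\Omega^p_{X/\Q})\otimes_\Q\R$, and let $v^{p,q}$ be its
class in $RO(G)$. Then
\[
\Hh^t(P^\bullet_\R)=\bigoplus_{p+q=t+d}V^{p,q}.
\]
By the Dolbeault isomorphism and the Hodge decomposition, we identify
$V^{p,q}\otimes_\R\C$ with the subspace $\Hh^{p,q}$ of $\Hh^{p+q}(X(\C),\C)$.

Serre duality pairs $V^{p,q}$ perfectly and $G$-invariantly with
$V^{d-p,d-q}$. The forms $\sigma^\ev$ and $\sigma^\od$ of [CPT, 4.1] are the
orthogonal sums of the following pieces.\smallskip

(a) For each unordered pair of distinct bidegrees $(p,q)$ and $(d-p,d-q)$,
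there is the hyperbolic form on $V^{p,q}\oplus V^{d-p,d-q}$ obtained by
symmetrising the duality pairing. Its normalisation will play no part.

(b) If $d=2m$, there is also the duality pairing $\sigma_m$ on $V^{m,m}$. Up to
a positive factor, which does not affect $n(\sigma)$ and which we omit, it is
\begin{equation}\label{middle}
\sigma_m(x,y)=\int x\wedge y .
\end{equation}
This is the sign with which [CPT, 4.3.2] computes; see the Appendix.\smallskip

Let $F$ be the involution of $X(\C)$ given by complex conjugation of points. We
use the same letter for the $\C$-linear involution which it induces on
$\Hh^\bullet(X(\C),\C)$. This is a ring automorphism. It commutes with $G$ and
with the conjugation $x\mapsto\bar x$ of coefficients, and it maps $\Hh^{p,q}$
onto $\Hh^{q,p}$. Since $F$ multiplies the orientation by $(-1)^d$,
\begin{equation}\label{orient}
\int Fx\wedge Fy=(-1)^d\int x\wedge y .
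\end{equation}
Thus $F$ preserves $V^{p,p}$ by part (a) of the next lemma. We let $e^p$ be the
class of the submodule of $V^{p,p}$ on which $F=(-1)^{p+1}$.

\begin{lemma}\label{hodge}
{\rm(a)} $V^{p,q}=\{x\in\Hh^{p,q}:Fx=\bar x\}$, and $F$ maps $V^{p,q}$ onto
$V^{q,p}$.

{\rm(b)} $v^{p,q}=v^{q,p}=v^{d-p,d-q}$ and $e^p=e^{d-p}$.

{\rm(c)} $\sum_{p,q}(-1)^{p+q}v^{p,q}=\chi(Y)\,[\R[G]]$.
\end{lemma}

\begin{pf}
(a) (Compare [D], Proposition 1.4.) The antilinear map
$\alpha\mapsto\overline{F^*\alpha}$ on smooth differential forms preserves type
and commutes with $\partial$ and $\bar\partial$. On regular differentials of
$X_\C$ it is the Galois conjugation over $X_\R$. By naturality of the Dolbeault
isomorphism, $x\mapsto\overline{Fx}$ is therefore the conjugation of
$V^{p,q}\otimes_\R\C$, whose fixed space is $V^{p,q}$. The second assertion
follows because $F$ preserves the condition $Fx=\bar x$.

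(b) The first equality follows from (a), and the second from Serre duality,
since modules are self-dual. By (\ref{orient}), the $(-1)^{p+1}$-eigenspace of
$F$ in $\Hh^{p,p}$ is dual to the $(-1)^{d-p+1}$-eigenspace in $\Hh^{d-p,d-p}$.
This gives the third equality.

(c) The left side equals $(-1)^d\sum_t(-1)^t[P^t_\R]$, which is an integer
multiple of $[\R[G]]$. To find the integer, take dimensions of $G$-invariants
and use $\Hh^\bullet(X(\C),\C)^G=\Hh^\bullet(Y(\C),\C)$.
\end{pf}

\subsection{The archimedean constant.}

Deligne [D, 5.3] attaches to a Hodge structure with involution $F$ the constant
\[
\prod_{p<q}i^{(q-p+1)h^{p,q}}\ \prod_pi^{h^{p,-}}.
\]
Here the $h^{p,q}$ are the Hodge numbers, and $h^{p,-}$ is the dimension of the
subspace of type $(p,p)$ on which $F=(-1)^{p+1}$. By definition,
$\varepsilon_\infty(\Y,\theta)$ is the alternating product over $t$ of these
constants for the spaces $(\Hh^t(X(\C),\C)\otimes W^*)^G$ (see [CEPT2],
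Sect.~5). Now $W^*\cong W$, and $i^{\pm\dim M_W}=s_\theta([M])$ for any module
$M$. The definition therefore reads
\begin{equation}\label{eps}
\varepsilon_\infty(\Y,\theta)=s_\theta(e),\qquad\text{where}\quad
e=\sum_{p<q}(q-p+1)v^{p,q}+\sum_pe^p .
\end{equation}

\begin{lemma}\label{e}
If $d$ is odd then $e\equiv0$. If $d=2m$ then
$e\equiv\sum_{p<m}v^{p,d-p}+e^m$.
\end{lemma}

\begin{pf}
By Lemma \ref{hodge}(b), the involution $(p,q)\mapsto(d-q,d-p)$ of the indices
matches equal terms of $e$. Modulo 2, only the terms with $p+q=d$ survive. For
these, $q-p+1$ has the parity of $d+1$.
\end{pf}

\subsection{Signatures in even dimension.}

In this subsection $d=2m$, and we put
\[
u=\sum_{k<m}v^{k,k}.
\]
The symmetry $v^{p,q}=v^{q,p}$ gives
\begin{equation}\label{u}
\sum_{p+q<d}v^{p,q}\equiv u .
\end{equation}

We use the Lefschetz decomposition and the Hodge--Riemann relations in the
following form ([V], Chapter 6). Let $\omega$ be a K\"ahler class, and for
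$0\le k\le m$ let $\Hh_0^{k,k}$ be the kernel of $\omega^{d-2k+1}$ on
$\Hh^{k,k}$. For $j\le m$, the map
\[
\bigoplus_{k\le j}\Hh^{k,k}_0\longrightarrow\Hh^{j,j},\qquad
(x_k)\longmapsto\sum_k\omega^{j-k}x_k
\]
is an isomorphism. For $j=m$, the summands $\omega^{m-k}\Hh_0^{k,k}$ are
orthogonal for the hermitian form $\int x\wedge\bar y$, and this form is
definite of sign $(-1)^k$ on the $k$-th summand.

By (\ref{orient}), $\phi=(-1)^mF$ is an involutive isometry of
$(V^{m,m},\sigma_m)$. Hence
\[
h(x,y)=\sigma_m(x,\phi y)=(-1)^m\int x\wedge\bar y
\]
is a form on $V^{m,m}$. The second equality holds by Lemma \ref{hodge}(a).

\begin{lemma}\label{HR}
We have $n(h)\equiv u$.
\end{lemma}

\begin{pf}
If $\omega_0$ is a K\"ahler form, then so are its $G$-translates and
$-F^*\omega_0$. By averaging we obtain a $G$-invariant K\"ahler class $\omega$
with $F\omega=-\omega$. By Lemma \ref{hodge}(a), multiplication by $i\omega$ is
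a $G$-map $L:V^{k,k}\to V^{k+1,k+1}$. Let $Q^k$ be the kernel of $L^{d-2k+1}$
on $V^{k,k}$, so that $Q^k\otimes_\R\C=\Hh_0^{k,k}$. The Lefschetz
decomposition gives
\[
V^{m,m}=\bigoplus_{k\le m}L^{m-k}Q^k,\qquad
[L^{m-k}Q^k]=v^{k,k}-v^{k-1,k-1},
\]
where $v^{k,k}=0$ for $k<0$. The summands are orthogonal for $h$, and $h$ is
definite of sign $(-1)^{m-k}$ on the $k$-th. Therefore
\[
n(h)=(v^{m-1,m-1}-v^{m-2,m-2})+(v^{m-3,m-3}-v^{m-4,m-4})+\cdots\equiv u .
\]
\end{pf}

\begin{proposition}\label{main}
We have $n(\sigma)\equiv e$.
\end{proposition}

\begin{pf}
The two eigenspaces of $\phi$ are orthogonal for both $\sigma_m$ and $h$. On
the $(+1)$-eigenspace $\sigma_m=h$. On the $(-1)$-eigenspace, whose class is
$e^m$, we have $\sigma_m=-h$. By (\ref{neg}) and Lemma \ref{HR},
\[
n(\sigma_m)\equiv n(h)+e^m\equiv u+e^m .
\]
Each hyperbolic piece of $\sigma$ has exactly one summand $V^{p,q}$ with either
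$p+q<d$, or $p+q=d$ and $p<m$. By (\ref{hyp}), (\ref{u}) and Lemma \ref{e},
\[
n(\sigma)\equiv\sum_{p+q<d}v^{p,q}+\sum_{p<m}v^{p,d-p}+n(\sigma_m)
\equiv 2u+\sum_{p<m}v^{p,d-p}+e^m\equiv e .
\]
\end{pf}

\begin{proposition}\label{delta}
The integer $\delta(Y)$ is even.
\end{proposition}

\begin{pf}
In both cases of the definition, $\delta(Y)=\sum_{t<d}(-1)^tb_t+\nu$, where
$\nu$ is the negative index of the hermitian form
$(-1)^m\int_{Y(\C)}x\wedge\bar y$ on $\Hh^d(Y(\C),\C)$. The Hodge components
are orthogonal for this form. The map $x\mapsto\bar x$ shows that the
components of types $(p,q)$ and $(q,p)$ have the same negative index. So $\nu$
has the parity of the negative index on $\Hh^{m,m}(Y)$. Now apply Lemma
\ref{HR} and (\ref{u}) to $Y$ with the trivial group. They show that $\nu$ and
$\sum_{t<d}b_t$ both have the parity of $\sum_{k<m}\dim\Hh^{k,k}(Y)$.
\end{pf}

\begin{remark}
{\rm The proof of Proposition \ref{main} uses neither the integral model nor
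the freeness of the action. The congruence holds for any finite group acting on
a smooth projective $\R$-scheme of pure even dimension.}
\end{remark}

\subsection{Proof of Theorem 1.}

Both sides are homomorphisms on $R_G^{\rm s}$, so we may assume that $\theta$
is the character of a symplectic representation. By Proposition \ref{sign} and
(\ref{eps}),
\[
\chi_2(\theta)=s_\theta(n(\sigma)),\qquad
\varepsilon_\infty(\Y,\theta)=s_\theta(e).
\]

Case 1. \emph{$d$ is even.} The two signs are equal by Proposition \ref{main},
and $(-1)^{\delta(Y)\theta(1)/2}=1$ by Proposition \ref{delta}.\smallskip

Case 2. \emph{$d$ is odd.} Here $\varepsilon_\infty(\Y,\theta)=1$ by Lemma
\ref{e}. The forms $\sigma^\ev$ and $\sigma^\od$ are hyperbolic, so (\ref{hyp})
and Lemma \ref{hodge}(c) give
\[
2n(\sigma)=[\Hh^\ev(P^\bullet_\R)]-[\Hh^\od(P^\bullet_\R)]=-\chi(Y)\,[\R[G]].
\]
The trivial representation occurs once in $\R[G]$, so $\chi(Y)$ is even. As
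$RO(G)$ is torsion free, $n(\sigma)=-\delta(Y)[\R[G]]$. Hence
$\chi_2(\theta)=(-1)^{\delta(Y)\theta(1)/2}$.\hfill$\square$

\section{Appendix: \ The sign of the trace map.}

For odd $d$ no sign convention for the pairings affects $\chi_2$. For $d=2m$
the only one which does is the sign of $\sigma_m$.

In [CPT, 4.1], $\sigma_m$ is the cup product followed by a positive multiple of
$i^d\int$. Take the Dolbeault isomorphisms to be those given by the resolutions
$(\mathcal A^{p,\bullet},\bar\partial)$ of $\Omega^p$ by smooth differential
forms. For $\alpha$ of type $(p,q)$ and $\beta$ of type $(p',q')$, the rule
$\alpha\otimes\beta\mapsto(-1)^{pq'}\alpha\wedge\beta$ is a map of complexes
which extends the product of holomorphic forms. It therefore computes the cup
product. On $V^{m,m}$ its sign $(-1)^m$ cancels $i^d$, and we obtain
(\ref{middle}). If instead the Dolbeault isomorphisms are normalised so that
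cup and wedge products agree on $V^{m,m}$, as in [CPT, Proposition 38], then
the factor $i^d$ must be dropped to obtain (\ref{middle}). The computation in
[CPT, 4.3.2] does use $|G|^{-1}\int$.

The result for the opposite sign follows at once. By (\ref{neg}) and Lemma
\ref{hodge}, replacing $\sigma_m$ by $-\sigma_m$ changes $n(\sigma)$ modulo 2
by
\[
v^{m,m}\equiv\sum_{p,q}(-1)^{p+q}v^{p,q}=\chi(Y)\,[\R[G]].
\]
It thus multiplies $\chi_2(\theta)$ by $(-1)^{\chi(Y)\theta(1)/2}$. Since
$\chi(Y)=\chi^+(Y)+\chi^-(Y)$, Theorem 1 then holds with $\chi^+$ and $\chi^-$
interchanged in the definition of $\delta(Y)$. The two conventions do give
different answers. For $\X={\bf P}^2_\Z$, trivial $G$ and $\theta(1)=2$, we
have $\chi_2(\theta)=1$ with (\ref{middle}) and $\chi_2(\theta)=-1$ with its
negative.

\section{REFERENCES}

\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[A] M. Albanese, The Hirzebruch $\chi_y$ genus and a theorem of Hirzebruch on
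almost complex manifolds, expository note.

[AS] M. F. Atiyah, I. M. Singer, The index of elliptic operators III, Annals of
Math. 87 (1968).

[Bl] S. Bloch, De Rham cohomology and conductors of curves, Duke Math. J. 54
(1987), 295--308.

[CEPT1] T. Chinburg, B. Erez, G. Pappas, M. J. Taylor, Tame actions of group
schemes: integrals and slices, Duke Math. J. 82 (1996), 269--308.

[CEPT2] T. Chinburg, B. Erez, G. Pappas, M. J. Taylor, $\varepsilon$-constants
and Galois structure of de Rham cohomology, Annals of Math. 146 (1997),
411--473.

[CPT] T. Chinburg, G. Pappas, M. J. Taylor, Pfaffians, the $G$-signature
theorem and Galois de Rham discriminants, arXiv:math/0403032 (2004).

[CPT1] T. Chinburg, G. Pappas, M. J. Taylor, Duality and hermitian Galois
module structure, Proc. London Math. Soc. (3) 87 (2003), 54--108.

[CPT3] T. Chinburg, G. Pappas, M. J. Taylor, Pfaffians, the $G$-signature
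theorem and Galois Hodge discriminants, Compositio Math. 143 (2007),
1213--1254.

[D] P. Deligne, Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales, Proc.
Symp. Pure Math. 33, part 2 (1979), 313--346.

[F] A. Fr\"ohlich, Classgroups and hermitian modules, Progress in Math. 48,
Birkh\"auser, 1984.

[Fi] S. Finashin, Complex intersections of real cycles in real algebraic
varieties and generalized Arnold--Viro inequalities, arXiv:math/9902022.

[KM] F. Knudsen, D. Mumford, The projectivity of the moduli space of stable
curves I, Math. Scand. 39 (1976), 19--55.

[Sa1] T. Saito, Jacobi sum Hecke characters, de Rham discriminant, and the
determinant of $\ell$-adic cohomologies, J. Algebraic Geom. 3 (1994), 411--434.

[Sa2] T. Saito, The second Stiefel--Whitney class of $\ell$-adic cohomology,
arXiv:1012.1922.

[Sw] R. G. Swan, Induced representations and projective modules, Annals of
Math. 71 (1960), 552--578.

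[V] C. Voisin, Hodge theory and complex algebraic geometry I, Cambridge Studies
in Advanced Mathematics 76, C.U.P., 2002.

\end{document}
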